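\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\EHF}{E^{\mathrm{HF}}}
\newcommand{\ptf}{\varphi^{\mathrm{TF}}}
\newcommand{\rtf}{\rho^{\mathrm{TF}}}

\title[The ionization conjecture in Hartree-Fock theory]
{A short proof of the ionization conjecture\\ in Hartree-Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Solovej's theorems on Hartree-Fock atoms: the
excess charge, the ionization energy and the radius are bounded uniformly
in the nuclear charge, and the mean field potential of a neutral atom or
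negative ion differs from the Thomas-Fermi potential by at most
$C|x|^{-4+1/12}+C$. One elementary inequality gives pointwise bounds on the
density and an approximate Thomas-Fermi equation. A comparison with two
explicit barriers then replaces the iteration over length scales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Heavy atoms are not much larger than light ones. They give up an electron
about as easily, and they bind equally few extra electrons. The
\emph{ionization conjecture} asserts that this persists as the nuclear
charge $Z$ tends to infinity (see \cite{Simon}).

Benguria and Lieb \cite{BL} bounded the excess charge in
Thomas-Fermi-von Weizs\"acker theory. Solovej proved the conjecture in
reduced Hartree-Fock theory \cite{S91} and then in full Hartree-Fock (HF)
theory \cite{S03}. The proof in \cite{S03} compares the HF atom with a
family of exterior Thomas-Fermi (TF) problems, and carries the comparison
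from the scale $Z^{-1/3}$ to the scale $1$ by iteration. This method has
since been adapted to many models \cite{DS,FNV1,FNV2,Kehle,Wu}. For the
M\"uller functional there is a shorter argument \cite{FNV3}, but it uses
convexity, which the HF functional lacks. Recently OpenAI \cite{O1,O2}
treated the many-body Schr\"odinger model; those results do not concern HF
minimizers.

In this paper we reprove all four main theorems of \cite{S03} without any
iteration. We use atomic units.

\begin{definition}[HF ground states]
For orthonormal $u_1,\dots,u_N\in H^1(\R^3;\C^2)$ put
$\gamma(x,y)=\sum_iu_i(x)u_i(y)^*$, $\rho=\sum_i|u_i|^2$, and
\[
 \E(u_1,\dots,u_N)=\frac12\sum_i\int|\nabla u_i|^2-\int\frac{Z\rho(x)}{|x|}\,dx
 +\frac12\iint\frac{\rho(x)\rho(y)-|\gamma(x,y)|^2}{|x-y|}\,dx\,dy .
\]
Here orthonormality refers to $L^2$, and $|\gamma(x,y)|$ is the
Hilbert-Schmidt norm of a $2\times2$ matrix. The infimum of $\E$ is
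$\EHF(N,Z)$, with $\EHF(0,Z)=0$. A minimizer is called a \emph{ground state}.
\end{definition}

Ground states exist if $N<Z+1$ \cite{LSHF}. They need not be unique or
spherically symmetric, and our statements apply to all of them.

\begin{definition}[Potentials and radius]
The \emph{mean field potential} of a ground state and its \emph{screened
nuclear potential} at radius $R$ are
\[
 \varphi(x)=\frac Z{|x|}-\int\frac{\rho(y)}{|x-y|}\,dy,\qquad
 \Phi_R(x)=\frac Z{|x|}-\int_{|y|<R}\frac{\rho(y)}{|x-y|}\,dy .
\]
We write $\ptf$ for the mean field potential of the neutral TF atom (see
Section~\ref{sec:tf}). If $N=Z$ and $0<\nu\le Z$, then $R_Z(\nu)$ denotes any
radius with $\int_{|x|\ge R_Z(\nu)}\rho=\nu$.
\end{definition}

\begin{theorem}[Maximal ionization]\label{thm:N}
There is a universal constant $Q$ such that no ground state exists when
$Z>0$ and $N\ge Z+Q$.
\end{theorem}

\begin{theorem}[Ionization energy]\label{thm:I}
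There is a universal constant $C$ such that
$0\le\EHF(Z-1,Z)-\EHF(Z,Z)\le C$ for all integers $Z\ge1$.
\end{theorem}

\begin{theorem}[Potential estimate]\label{thm:P}
There is a universal constant $C$ such that every ground state with
$N\ge Z\ge1$ satisfies
\[
 |\varphi(x)-\ptf(x)|\le C|x|^{-4+1/12}+C\qquad(x\ne0).
\]
\end{theorem}

\begin{theorem}[Radius]\label{thm:R}
For each $\nu>0$ the radius $R_Z(\nu)$ is bounded uniformly in $Z$. As
$\nu\to\infty$, each of $\liminf_{Z\to\infty}R_Z(\nu)$ and
$\limsup_{Z\to\infty}R_Z(\nu)$ equals
\[
 2^{-1/3}3^{4/3}\pi^{2/3}\nu^{-1/3}+o(\nu^{-1/3}).
\]
\end{theorem}

These are Theorems 3.6, 3.8, 1.4 and 1.5 of \cite{S03}. They are proved in
Section~\ref{sec:end}.

The iteration in \cite{S03} is needed because the bounds that justify
semiclassics at one scale come from the comparison at the preceding scale.
Our main point is that such bounds can be proved first, at all scales at
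once. Let $-\mu$ be the highest occupied energy level. We use one local
inequality, Lemma~\ref{lem:sc}, at points where suitably weighted versions of
$\rho$ and of $\varphi-\mu$ are nearly maximal. This gives
\[
 \rho(x)\le C|x|^{-6},\qquad \varphi(x)-\mu\le C|x|^{-4}\qquad(|x|\le1).
\]
With these pointwise bounds, the same inequality shows that the TF equation
holds in the mean, up to an error $O(|x|^{-6+1/3})$. The functions
$(1\pm\mathrm{const}\,|x|^{1/12})\ptf$ are super- and subsolutions with enough
room to absorb this error, and the maximum principle finishes the proof.

In overall plan the closest work is \cite{O1}. It too proceeds from a priori
screening bounds, through a local TF law, to a positive comparison field,
whose spherical mean shows a deficit of electrons in a ball. There the
field is continued outward layer by layer, in terms of conditional
densities. From \cite{S03} we take the screened potential and the use of
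Lieb's argument \cite{L84} outside a ball. The sources of the classical
devices are given where they appear. What we add is the direct proof of the
pointwise bounds for HF ground states, and the comparison in a single step.

Apart from textbook analysis and the existence of neutral ground states, we
quote only the classical facts on the neutral TF atom in
Theorem~\ref{thm:tf}. No result of \cite{S03} or \cite{O1} is used. Neither
do we need exterior TF problems, Coulomb norm estimates, Sommerfeld
asymptotics with remainder, or the Lieb-Thirring and Lieb-Oxford
inequalities.

Sections \ref{sec:not}--\ref{sec:tf} contain the background. The local
inequality is proved in Section~\ref{sec:sc}, and the pointwise bounds and the
approximate TF equation in Section~\ref{sec:pt}. Section~\ref{sec:ext} counts
the outer electrons. The comparison is made in Section~\ref{sec:main}.

\section{Notation and prerequisites}\label{sec:not}

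The letters $C$ and $c$ denote positive universal constants, which may change
from line to line; $C_R$ may depend on $R$. We write $[t]_+=\max\{t,0\}$, and
$B(x,t)$ for the closed ball with center $x$ and radius $t$. Radial functions
are also regarded as functions of $r=|x|$. Newton's theorem says that the mean
of $|x-y|^{-1}$ over the sphere $|x|=r$ is $1/\max\{r,|y|\}$.

If $f$ is continuous and $\Delta f$ is bounded near $B(x,t)$, Green's formula
gives
\begin{equation}\label{eq:mean}
 \frac1{4\pi t^2}\int_{\partial B(x,t)}f-f(x)=\frac{t^2}6\,(G_t*\Delta f)(x),
 \qquad G_t(y):=\frac3{2\pi t^2}\Big[\frac1{|y|}-\frac1t\Big]_+ .
\end{equation}
Here $\int G_t=1$ and $\|\nabla G_t\|_1=6/t$.

Fix a real radial $g\in C_c^\infty(\R^3)$, supported in $B(0,1)$, with
$\int g^2=1$, and put $g_\ell(y)=\ell^{-3/2}g(y/\ell)$. If $f$ is continuous and
$b\ge0$, then
\begin{equation}\label{eq:sub}
 \Delta f\ge-b\ \text{ on }B(x,\ell)\quad\Longrightarrow\quad
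 (g_\ell^2*f)(x)\ge f(x)-b\ell^2/6,
\end{equation}
because $f(y)+b|y-x|^2/6$ is subharmonic. Finally, for $\sigma\ge0$ and $s>0$
we have $\sigma*|x|^{-1}\le2\pi s^2\|\sigma\|_\infty+\|\sigma\|_1/s$, and hence
\begin{equation}\label{eq:interp}
 \sigma*|x|^{-1}\le C\|\sigma\|_\infty^{1/3}\|\sigma\|_1^{2/3}.
\end{equation}

\section{Hartree-Fock theory}\label{sec:hf}

From now on $u_1,\dots,u_N$ is a ground state, with $N\ge1$ and $Z>0$. Let
$J_i=|u_i|^2*|x|^{-1}$, which is bounded by Hardy's inequality, and let $K_i$ be
the operator with kernel $u_i(x)u_i(y)^*/|x-y|$. The positive definiteness of
the Coulomb kernel and the Cauchy-Schwarz inequality give $0\le K_i\le J_i$.
Also $K_iu_i=J_iu_i$. With $K=\sum_iK_i$, the \emph{mean field operator}
\[
 H:=-\tfrac12\Delta-Z|x|^{-1}+\sum_i(J_i-K_i)=-\tfrac12\Delta-\varphi-K
\]
is self-adjoint on $H^2(\R^3;\C^2)$. The next lemma is standard
(cf.\ \cite{LSHF}).

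\begin{lemma}[The HF equations]\label{lem:hf}
After a unitary change of the orbitals, which does not affect $\gamma$, we have
$Hu_i=\varepsilon_iu_i$ with
$\varepsilon_1\le\dots\le\varepsilon_N=:-\mu\le0$. On the orthogonal
complement of the orbitals $H+\mu\ge0$. Moreover
\begin{equation}\label{eq:koop}
 0\le\EHF(N-1,Z)-\EHF(N,Z)\le\mu .
\end{equation}
\end{lemma}

\begin{proof}
The Euler-Lagrange equations say that $H$ maps the span of the orbitals into
itself, and we diagonalize it there. For normalized $f\in H^1$ orthogonal to
$u_1,\dots,u_{N-1}$,
\[
 \E(u_1,\dots,u_{N-1},f)=\E(u_1,\dots,u_{N-1})+(f,(H-J_N+K_N)f).
\]
The last term is at most $(f,Hf)$. It is minimal for $f=u_N$, where it equals
$-\mu$. This gives $(f,Hf)\ge-\mu$ and the upper bound in \eqref{eq:koop}.

Given finitely many functions, there is a normalized $f$ orthogonal to them
with $\|\nabla f\|_2$ as small as we like: take $\hat f$ supported in a small
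ball. By Hardy's inequality, both $(f,Hf)$ and the cost of adding $f$ to any
$N-1$ orbitals are at most $\frac12\|\nabla f\|_2^2+2N\|\nabla f\|_2$. This
gives $\mu\ge0$ and the lower bound in \eqref{eq:koop}.
\end{proof}

Since $u_i\in H^2$, the density $\rho$ is bounded and continuous, and
$\Delta\rho\in L^1$. We put
\[
 V:=\varphi-\mu .
\]
Away from the origin $V$ is $C^1$ and $\Delta V=4\pi\rho\ge0$.

Following Slater \cite{Slater}, we describe exchange by the \emph{exchange
hole} $h$ and its potential $X$,
\[
 h(x,y):=\frac{|\gamma(x,y)|^2}{\rho(x)},\qquad
 X(x):=\int\frac{h(x,y)}{|x-y|}\,dy,
\]
with $h(x,y)=0$ if $\rho(x)=0$. The Cauchy-Schwarz inequality and
orthonormality give
\begin{equation}\label{eq:hole}
 0\le h(x,y)\le\rho(y),\qquad\int h(x,y)\,dy\le1 .
\end{equation}
Since $\sum_iu_i^*Ku_i=X\rho$, the HF equations imply
\begin{equation}\label{eq:e}
 e:=\sum_i(\varepsilon_i+\mu)|u_i|^2
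 =-\tfrac12\operatorname{Re}\sum_iu_i^*\Delta u_i-(V+X)\rho .
\end{equation}
Now $e\le0$ and $\Delta\rho\ge2\operatorname{Re}\sum_iu_i^*\Delta u_i$. We
obtain a differential inequality of the kind introduced in \cite{HO},
\begin{equation}\label{eq:drho}
 -\Delta\rho\le4(V+X)\rho .
\end{equation}

Near the nucleus the following crude bound will be enough.

\begin{lemma}[The potential of the electrons]\label{lem:crude}
We have $\rho*|x|^{-1}\le CZN^{1/3}$ everywhere.
\end{lemma}

\begin{proof}
For $y\in\R^3$ the operator $A_y=-\frac14\Delta-Z|x-y|^{-1}$ has the negative
eigenvalues $-Z^2/k^2$, $k\ge1$, with multiplicities $2k^2$. Hence
$\sum_i(u_i,A_yu_i)\ge-CZ^2N^{1/3}$. As $H\ge A_0+A_y+Z|x-y|^{-1}$,
\[
 0\ge\sum_i\varepsilon_i\ge-CZ^2N^{1/3}+Z\int\frac{\rho(x)}{|x-y|}\,dx .\qedhere
\]
\end{proof}

\section{Thomas-Fermi theory}\label{sec:tf}

Put $\kappa=2^{3/2}(3\pi^2)^{-1}$ and $S=3^42^{-3}\pi^2$. We quote the following
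from Lieb and Simon \cite{LSTF}; see also \cite[Section~II]{L81}.

\begin{theorem}[The neutral TF atom]\label{thm:tf}
The neutral TF density $\rtf\in L^1\cap L^{5/3}$ is radial and has integral
$Z$. The potential $\ptf=Z|x|^{-1}-\rtf*|x|^{-1}$ is positive and smooth for
$x\ne0$, and $\rtf=\kappa(\ptf)^{3/2}$. Moreover
$\ptf(r)=Z^{4/3}\varphi_1(Z^{1/3}r)$, where $\varphi_1$ does not depend on $Z$
and $r^4\varphi_1(r)\to S$ as $r\to\infty$.
\end{theorem}

By H\"older's inequality $r^{-1}-\varphi_1$ is bounded. Scaling therefore gives
\begin{gather}
 c\min\{Zr^{-1},r^{-4}\}\le\ptf\le C\min\{Zr^{-1},r^{-4}\},\label{eq:tf1}\\
 0\le Zr^{-1}-\ptf\le CZ^{4/3},\qquad
 \lim_{Z\to\infty}\ptf(r)=Sr^{-4}.\label{eq:tf2}
\end{gather}
By Newton's theorem $(r\ptf)'=-\int_{|y|>r}|y|^{-1}\rtf(y)\,dy$ and
$-r^2(\ptf)'=\int_{|y|>r}\rtf\le Cr^{-3}$. Hence
\begin{equation}\label{eq:tf3}
 (\ptf)'\le-r^{-1}\ptf,\qquad \rtf\le Cr^{-6},\qquad|\nabla\rtf|\le Cr^{-7}.
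\end{equation}

\begin{lemma}[The barrier]\label{lem:w}
The function $w:=r^{1/12}\ptf$ tends to $\infty$ as $r\to0$, and
\begin{align}
 \Delta w&\le4\pi r^{1/12}\rtf-\tfrac{11}{144}\,r^{-2}w&&(r>0),\label{eq:w1}\\
 w&\ge c\min\{Z^{4/3},r^{-11/3}\}&&(0<r\le1).\label{eq:w2}
\end{align}
\end{lemma}

\begin{proof}
We have
$\Delta w=r^{1/12}\big(4\pi\rtf+\frac16r^{-1}(\ptf)'+\frac{13}{144}r^{-2}\ptf\big)$,
so \eqref{eq:w1} follows from \eqref{eq:tf3}. By \eqref{eq:tf1},
$w\ge c\min\{Zr^{-11/12},r^{-47/12}\}$. This gives the other two claims, since
$Zr^{-11/12}=(Z^{4/3})^{3/4}(r^{-11/3})^{1/4}$.
\end{proof}

\section{The semiclassical estimate}\label{sec:sc}

For $m,v\ge0$, Young's inequality says that
$\frac35\kappa^{-2/3}m^{5/3}+\frac25\kappa v^{5/2}\ge vm$, with equality exactly
when the TF relation $m=\kappa v^{3/2}$ holds. The next lemma is an approximate
reverse inequality for local averages of $\rho$ and $V$. Its proof combines the
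Fourier arguments of Berezin and Li-Yau \cite{Berezin,LY} and of Kr\"oger
\cite{Kroger}, applied to coherent states as in \cite{L81}.

\begin{lemma}[The local inequality]\label{lem:sc}
Let $\chi\in C_c^\infty(\R^3)$ be real with $\int\chi^2=1$. Put
\[
 m=\int\chi^2\rho,\qquad\lambda=\int\big(\chi^2V-\tfrac12|\nabla\chi|^2\big).
\]
Then
\begin{equation}\label{eq:sc}
 \tfrac35\kappa^{-2/3}m^{5/3}+\tfrac25\kappa[\lambda]_+^{5/2}
 \le\int\big(\chi^2(V+X)+\tfrac12|\nabla\chi|^2\big)\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\frac12\sum_i\|\nabla(\chi u_i)\|_2^2$. By \eqref{eq:e} and an
integration by parts, the right side of \eqref{eq:sc} equals $T-\int\chi^2e$. We
bound both terms by means of the unit vectors
$f_{p,\sigma}(x)=\chi(x)\exp(ip\cdot x)\,\xi_\sigma$, where $p\in\R^3$ and
$\xi_1,\xi_2$ is the standard basis of $\C^2$.

Put $n(p)=\sum_{i,\sigma}|(f_{p,\sigma},u_i)|^2$. Bessel's inequality gives
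$0\le n\le2$, and Plancherel's identity gives
\[
 m=(2\pi)^{-3}\int n(p)\,dp,\qquad T=(2\pi)^{-3}\int\tfrac12p^2n(p)\,dp .
\]
For given $m$, the last integral is smallest when $n$ is twice the
characteristic function of a ball centered at $0$. Thus
$T\ge\frac3{10}(3\pi^2)^{2/3}m^{5/3}=\frac35\kappa^{-2/3}m^{5/3}$.

By Lemma~\ref{lem:hf}, and since $K\ge0$,
\[
 \sum_i(\varepsilon_i+\mu)|(f_{p,\sigma},u_i)|^2
 \le(f_{p,\sigma},(H+\mu)f_{p,\sigma})\le\tfrac12p^2-\lambda .
\]
The left side is also nonpositive, so it is at most $-[\lambda-\frac12p^2]_+$.
Summing over $\sigma$ and integrating over $p$, we get
\[
 \int\chi^2e\le-2(2\pi)^{-3}\int[\lambda-\tfrac12p^2]_+\,dp
 =-\tfrac25\kappa[\lambda]_+^{5/2}.\qedhere
\]
\end{proof}

\section{The pointwise estimates}\label{sec:pt}

Put $d(x)=\min\{|x|,1\}$. Once a point $x\ne0$ is fixed we write $d=d(x)$, and
we note that $d(y)\ge d/2$ on $B(x,d/2)$. The first bound below is an analogue
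of the Keller-Osserman estimate \cite{Keller,Osserman}: a large potential forces
a large density, which forces a still larger potential nearby.

\begin{lemma}[Universal bounds]\label{lem:pt}
Every ground state satisfies, on $\R^3\setminus\{0\}$,
\[
 V\le Cd^{-4},\qquad\rho\le Cd^{-6},\qquad X\le Cd^{-2},\qquad
 |\nabla[V]_+|\le Cd^{-5}\ \text{ a.e.}
\]
\end{lemma}

\begin{proof}
Since $V\le Z/|x|$ and $\rho$ is bounded, the numbers
\[
 \alpha:=\max\{1,\ \sup d^4V\},\qquad\beta:=\max\{\alpha,\ \sup d^4\rho^{2/3}\}
\]
are finite. By \eqref{eq:hole}, $X(x)\le s^{-1}+2\pi s^2\sup_{B(x,s)}\rho$ for
all $s>0$. The choice $s=\frac12\beta^{-1/2}d^2\le d/2$ gives
\begin{equation}\label{eq:X}
 X\le C\beta^{1/2}d^{-2}.
\end{equation}
The first three bounds thus follow from Steps 1 and 2.

\smallskip
\emph{Step 1: $\beta\le C\alpha$.} We may assume that $\beta>\alpha$. Choose $x$
with $d^4\rho(x)^{2/3}\ge\beta/2$, and put $\Lambda=(\alpha+\beta^{1/2})d^{-4}$.
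On $B(x,d/2)$ we have $\rho\le C\rho(x)$ and $V+X\le C\Lambda$, and therefore
$\Delta\rho\ge-C\Lambda\rho(x)$ by \eqref{eq:drho}. Take
$\chi=g_\ell(\cdot-x)$ with $\ell=c\Lambda^{-1/2}$. If $c$ is small enough, then
$\ell\le d/2$, and \eqref{eq:sub} gives $m\ge\rho(x)/2$. Now \eqref{eq:sc}
yields $\rho(x)^{5/3}\le C\Lambda\rho(x)$. Hence
$\beta\le C(\alpha+\beta^{1/2})$, and so $\beta\le C\alpha$.

\smallskip
\emph{Step 2: $\alpha\le C$.} We may assume that $\alpha$ exceeds a large
universal constant. Choose $x$ with $v:=V(x)\ge\frac12\alpha d^{-4}$. By Step 1
and \eqref{eq:X}, $V\le V+X\le Cv$ on $B(x,d/2)$. Take
$\chi=g_{d/4}(\cdot-x)$. Since $V$ is subharmonic,
$\lambda\ge v-Cd^{-2}\ge v/2$. So \eqref{eq:sc} gives
\[
 v^{5/2}\le Cvd^{-3}\int_{B(x,d/4)}\rho .
\]
We insert this into \eqref{eq:mean}, with $f=V$ and $t=d/2$, and find
\[
 Cv\ge\int\Big[\frac1{|x-y|}-\frac2d\Big]_+\rho(y)\,dy
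 \ge\frac2d\int_{B(x,d/4)}\rho\ge cd^2v^{3/2}.
\]
Thus $\alpha\le2d^4v\le C$.

\smallskip
\emph{Step 3: the gradient.} It suffices to bound $\nabla V$ at a point $x$ with
$V(x)\ge0$. Let $U$ be the Coulomb potential of the part of $\rho$ in
$B(x,d/2)$. Then $0\le U\le Cd^{-4}$ and $|\nabla U|\le Cd^{-5}$. For a suitable
$C$, the function $W=Cd^{-4}-V-U$ is nonnegative and harmonic inside this ball,
and $W(x)\le Cd^{-4}$. The gradient estimate for nonnegative harmonic functions
gives $|\nabla W(x)|\le6W(x)/d\le Cd^{-5}$.
\end{proof}

\begin{lemma}[Approximate TF equation]\label{lem:eq}
If $0<r=|x|\le1$ and $t=r^{4/3}/4$, then
\[
 \big|(G_t*\rho)(x)-\kappa[V(x)]_+^{3/2}\big|\le Cr^{-17/3}.
\]
\end{lemma}

\begin{proof}
Let $\ell=r^{5/3}/4$. As $t+\ell\le r/2$, everything takes place in
$B(x,r/2)$, where Lemma~\ref{lem:pt} holds with $r$ in place of $d$. For
$z\in B(x,t)$ we use Lemma~\ref{lem:sc} with $\chi=g_\ell(\cdot-z)$. Then
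$m=(g_\ell^2*\rho)(z)\le Cr^{-6}$ and $\int|\nabla\chi|^2\le Cr^{-10/3}$. Put
$v=[V(z)]_+\le Cr^{-4}$. On the support of $\chi$,
\[
 V+X\le v+C\ell r^{-5}+Cr^{-2}\le v+Cr^{-10/3}.
\]
Since $V$ is subharmonic, $[\lambda]_+\ge v-Cr^{-10/3}$, and so by convexity
$[\lambda]_+^{5/2}\ge v^{5/2}-Cr^{-28/3}$. Therefore \eqref{eq:sc} gives
\[
 F(m):=\tfrac35\kappa^{-2/3}m^{5/3}+\tfrac25\kappa v^{5/2}-vm\le Cr^{-28/3}.
\]
Both $F$ and $F'$ vanish at $\kappa v^{3/2}$. Between this point and $m$ we have
$F''\ge cr^2$, because both points lie in $[0,Cr^{-6}]$. Hence
$|m-\kappa v^{3/2}|\le Cr^{-17/3}$. Also
$|v^{3/2}-[V(x)]_+^{3/2}|\le Ctr^{-7}\le Cr^{-17/3}$. Averaging over $z$ with
the weight $G_t(x-z)$, we obtain
\[
 \big|(G_t*g_\ell^2*\rho)(x)-\kappa[V(x)]_+^{3/2}\big|\le Cr^{-17/3}.
\]
Finally, $\|G_t*g_\ell^2-G_t\|_1\le\ell\|\nabla G_t\|_1=6r^{1/3}$. Removing
$g_\ell^2$ thus costs at most $Cr^{1/3}r^{-6}=Cr^{-17/3}$.
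\end{proof}

\section{Exterior $L^1$-estimate}\label{sec:ext}

Far from the nucleus we use Lieb's argument \cite{L84}: multiply by $|x|$ and
apply the triangle inequality. Its use in an exterior region is taken from
\cite[Section~7]{S03}. Thanks to Lemma~\ref{lem:pt}, it gives a universal bound
at once.

\begin{lemma}[Exterior $L^1$-estimate]\label{lem:ext}
For $0<R\le1$ we have
\[
 \int_{|x|>R}(1+\mu|x|)\rho(x)\,dx\le C_R,\qquad
 V(x)+X(x)\le\frac{C_R}{|x|}\quad\text{for }|x|\ge R .
\]
\end{lemma}

\begin{proof}
Put $s=R/3$ and $M=\int_{|y|>s}\rho$. By Lemma~\ref{lem:pt} and
\eqref{eq:interp}, $\Phi_s\le\mu+C_R(1+M^{2/3})$ on the sphere $|x|=s$. Outside
this sphere $\Phi_s$ is harmonic, and it vanishes at infinity. The maximum
principle gives $|x|\Phi_s(x)\le\mu s+C_R(1+M^{2/3})$ for $|x|\ge s$. Write
\[
 V(x)+X(x)=\Phi_s(x)-\mu+\int_{|y|<s}\frac{h(x,y)}{|x-y|}\,dy
 -\int_{|y|>s}\frac{\rho(y)-h(x,y)}{|x-y|}\,dy .
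\]
Let $|x|\ge2s$. We use $|x-y|\ge|x|/2$ in the first integral, and
$|x-y|\le|x|+|y|$ in the second, whose integrand is nonnegative. By
\eqref{eq:hole} the terms with $h$ then contribute at most $2/|x|$. Hence
\begin{equation}\label{eq:out}
 |x|\big(V(x)+X(x)\big)\le C_R(1+M^{2/3})-\tfrac12\mu|x|
 -\int_{|y|>s}\frac{|x|}{|x|+|y|}\,\rho(y)\,dy .
\end{equation}

For $L\ge1$ choose $\theta\in C_c^\infty(\R^3)$ with $0\le\theta\le1$, equal to
$0$ for $|x|\le2s$ and to $1$ for $R\le|x|\le L$, such that
$|\Delta(|x|\theta)|\le C_R$ uniformly in $L$. By \eqref{eq:drho},
\[
 \int|x|\theta\,(V+X)\rho\ge-\frac14\int\rho\,\Delta(|x|\theta)\ge-C_RM .
\]
Now integrate \eqref{eq:out} against $\theta\rho$. By symmetrization in $x$ and
$y$, the resulting double integral is at least $\frac12(\int\theta\rho)^2$.
Letting $L\to\infty$, we get
\[
 \Big(\int_{|x|>R}\rho\Big)^2+\mu\int_{|x|>R}|x|\rho\le C_R(M+M^{5/3}).
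\]
By Lemma~\ref{lem:pt}, $M\le\int_{|x|>R}\rho+C_R$. It follows that $M\le C_R$.
The last display and \eqref{eq:out} now give the two claims.
\end{proof}

\begin{corollary}[Rough bounds]\label{cor:rough}
We have $N\le C\max\{Z,1\}$. If $Z\ge1$, then $|\varphi-\ptf|\le CZ^{4/3}$.
\end{corollary}

\begin{proof}
For $0<r\le1$, Lemmas \ref{lem:crude}, \ref{lem:pt} and \ref{lem:ext} (with
$R=1$) give
\[
 N\le r\int|y|^{-1}\rho(y)\,dy+\int_{|y|>r}\rho\le CrZN^{1/3}+Cr^{-3}.
\]
The choice $r=\max\{Z,1\}^{-1/3}$ proves the first claim. The second then
follows from Lemma~\ref{lem:crude} and \eqref{eq:tf2}.
\end{proof}

\section{Main estimate}\label{sec:main}

We bound $V$ from above and $\Phi_R$ from below. For these two functions the
boundary conditions needed in the maximum principle hold without any knowledge
of $\mu$ or of $N-Z$. Note that $V\le\varphi\le\Phi_R$.

\begin{theorem}[Main estimate]\label{thm:main}
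There are universal constants $a\ge1$ and $0<R\le1/2$ such that every ground
state with $Z\ge1$ satisfies
\begin{align}
 V&\le\big(1+a(r/R)^{1/12}\big)\ptf&&(0<r\le1),\label{eq:up}\\
 \Phi_R&\ge\big[1-(r/R)^{1/12}\big]_+\ptf&&(r>0).\label{eq:low}
\end{align}
\end{theorem}

\begin{proof}
For $r\le1$ we have $V\le\min\{Zr^{-1},Cr^{-4}\}$. By \eqref{eq:tf1} we can
therefore fix $a\ge1$ such that $V\le a\ptf$ for $r\le1$. The radius $R$ will be
chosen small, and no constant in this proof depends on it. Put
\[
 \omega_+=1+a(r/R)^{1/12},\qquad\omega_-=1-(r/R)^{1/12},\qquad
 \psi_\pm=\omega_\pm\ptf .
\]
By the definition of $w$ and \eqref{eq:w1},
\begin{equation}\label{eq:psi}
 \pm(\psi_\pm-\ptf)\ge R^{-1/12}w,\qquad
 \pm(4\pi\omega_\pm\rtf-\Delta\psi_\pm)\ge cR^{-1/12}r^{-2}w .
\end{equation}
In particular, Corollary~\ref{cor:rough} shows that
$\pm(\varphi-\psi_\pm)\to-\infty$ as $r\to0$.

\smallskip
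\emph{Step 1: an extremal point.} We claim that if \eqref{eq:up} or
\eqref{eq:low} fails, then for one choice of the sign there is a point $x$ with
$0<r=|x|\le R$ such that, with $t=r^{4/3}/4$,
\begin{equation}\label{eq:touch}
 \pm(V-\psi_\pm)(x)>0,\qquad\pm(\varphi-\psi_\pm)(x)>0,\qquad
 \pm\big(G_t*(4\pi\rho-\Delta\psi_\pm)\big)(x)\le0 .
\end{equation}

Suppose that \eqref{eq:up} fails. The function $V-\psi_+$ tends to $-\infty$ at
the origin and is negative for $R\le r\le1$. So its maximum over $0<r\le1$ is
positive and is attained at some $x$ with $|x|<R$. As
$B(x,t)\subset B(0,1)\setminus\{0\}$, formula \eqref{eq:mean} gives
\eqref{eq:touch} with the upper sign.

Suppose that \eqref{eq:low} fails. The function $\Phi_R-[\psi_-]_+$ tends to
$+\infty$ at the origin, is harmonic for $r>R$, and vanishes at infinity. So it
has a negative global minimum at some $x$ with $0<|x|\le R$. As
$\psi_-(x)\ge0$, this point also minimizes the larger function
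$\Phi_R-\psi_-$. Since $\Delta\Phi_R\le4\pi\rho$, formula \eqref{eq:mean} gives
\eqref{eq:touch} with the lower sign.

\smallskip
\emph{Step 2: there is no such point if $R$ is small.} The second inequality in
\eqref{eq:touch}, together with \eqref{eq:psi} and Corollary~\ref{cor:rough},
gives $w(x)\le CR^{1/12}Z^{4/3}$. If $R$ is small, \eqref{eq:w2} then forces
$w(x)\ge cr^{-11/3}$. By \eqref{eq:tf1} this bound holds on all of $B(x,t)$,
with a smaller $c$. Hence \eqref{eq:psi} gives
\begin{equation}\label{eq:gain}
 \pm\big(G_t*(4\pi\omega_\pm\rtf-\Delta\psi_\pm)\big)(x)\ge cR^{-1/12}r^{-17/3}.
\end{equation}

At $x$ we have $0\le\omega_-\le1\le\omega_+$. So the first inequality in
\eqref{eq:touch} implies that, at $x$,
\[
 \pm\big(\kappa[V]_+^{3/2}-\omega_\pm\rtf\big)
 \ge\pm\big(\omega_\pm^{3/2}-\omega_\pm\big)\rtf\ge0 .
\]
By \eqref{eq:tf3}, and since $r\le R$, the function $\omega_\pm\rtf$ varies by at
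most $Ctr^{-7}\le Cr^{-17/3}$ on $B(x,t)$. Lemma~\ref{lem:eq} therefore gives
\begin{equation}\label{eq:loss}
 \pm\big(G_t*(4\pi\rho-4\pi\omega_\pm\rtf)\big)(x)\ge-Cr^{-17/3}.
\end{equation}
If $cR^{-1/12}>C$, the sum of \eqref{eq:gain} and \eqref{eq:loss} contradicts
the third inequality in \eqref{eq:touch}.
\end{proof}

\section{Proofs of the main results, Theorems \ref{thm:N}--\ref{thm:R}}
\label{sec:end}

In this section $R$ is the universal radius from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorems \ref{thm:N} and \ref{thm:I}]
If $Z<1$, then $N\le C$ by Corollary~\ref{cor:rough}. Let $Z\ge1$, and average
\eqref{eq:low} over the sphere $|x|=R/2$. Newton's theorem and \eqref{eq:tf1}
give
\[
 Z-\int_{|y|<R/2}\rho\ge\tfrac12R\,(1-2^{-1/12})\,\ptf(R/2)\ge c .
\]
Hence, by Lemma~\ref{lem:ext},
\begin{equation}\label{eq:final}
 N-Z+c\le\int_{|y|>R/2}\rho\le\frac C{1+\mu}.
\end{equation}
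This proves Theorem~\ref{thm:N}. It also shows that $\mu\le C$ whenever
$N\ge Z\ge1$. Applying this and \eqref{eq:koop} to a neutral ground state, we
obtain Theorem~\ref{thm:I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Lemmas \ref{lem:pt} and \ref{lem:ext} and \eqref{eq:interp} give
$\Phi_R-\varphi\le C$. So \eqref{eq:low} implies $\varphi-\ptf\ge-Cw-C$ for all
$x\ne0$. By \eqref{eq:final} we have $\varphi=V+\mu\le V+C$. Thus
$\varphi-\ptf\le Cw+C$, by \eqref{eq:up} if $r\le1$ and by Lemma~\ref{lem:pt} if
$r\ge1$. Finally, $w\le Cr^{-4+1/12}$ by \eqref{eq:tf1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Let $N=Z$ and $q(r)=\int_{|y|>r}\rho$. By Newton's theorem, the mean of
$\varphi$ over the sphere $|x|=r$ is
\begin{equation}\label{eq:bar}
 \bar\varphi(r)=\int_r^\infty q(s)s^{-2}\,ds .
\end{equation}
Since $q$ is nonincreasing, we have for $0<\delta\le1/2$
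\[
 \bar\varphi(r)-\bar\varphi\Big(\frac r{1-\delta}\Big)\le\frac\delta r\,q(r)
 \le\bar\varphi\Big(\frac r{1+\delta}\Big)-\bar\varphi(r).
\]
Let $r\le1$ and $\delta=\frac12r^{1/24}$. Theorem~\ref{thm:P} and the limit in
\eqref{eq:tf2} give
\[
 \limsup_{Z\to\infty}|r^3q(r)-4S|\le C\delta+C\delta^{-1}r^{1/12}\le Cr^{1/24}.
\]
Fix $0<\eta<1$ and put $r_\pm=(1\pm\eta)(4S/\nu)^{1/3}$. If $\nu$ is large
enough, it follows that $q(r_+)<\nu<q(r_-)$ for all large $Z$, and hence that
$r_-<R_Z(\nu)<r_+$. Since $(4S)^{1/3}=2^{-1/3}3^{4/3}\pi^{2/3}$, this proves the
asymptotic formula.

It remains to bound $R_Z(\nu)$ for an arbitrary fixed $\nu>0$. As in \cite{O1},
this comes from a lower bound on the binding of the last electron. Let $L\ge1$
and suppose that $R_Z(\nu)\ge4L$. We use Lemma~\ref{lem:sc} with
$\chi(x)=L^{-3/2}\chi_1(x/L)$, where $\chi_1$ is a fixed radial function
supported in $1<|x|<2$. By Lemma~\ref{lem:ext} the right side of \eqref{eq:sc}
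is at most $CL^{-4}$, so $\lambda\le CL^{-8/5}$. On the other hand,
\eqref{eq:bar} gives $\bar\varphi\ge\nu/(4L)$ on the support of $\chi$, so
$\lambda\ge\nu/(4L)-\mu-CL^{-2}$. If we fix $L=L(\nu)$ large enough, it follows
that $\mu\ge\nu/(8L)$. But Lemma~\ref{lem:ext} also gives
$\mu\nu R_Z(\nu)\le C$. In all cases, therefore,
$R_Z(\nu)\le\max\{4L,\,CL\nu^{-2}\}$.
\end{proof}

\end{document}
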